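\documentclass[pra,aps,twocolumn,floatfix]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Necked silica substrates for low coating thermal noise in
gravitational-wave detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
About half or more of the Brownian noise power of an amorphous mirror
coating on silica comes from strain in the plane of the coating. Here
we derive a lower bound on the coating noise over all substrate
shapes, and calculate that one deep groove around a 100~kg end mirror
removes 90\% of the in-plane part. The coating noise power falls by a
factor of 2.4 for TiO$_2$-doped Ta$_2$O$_5$/SiO$_2$, and by 1.7, to
within 10\% of the bound, for a model of the quietest measured
TiO$_2$:GeO$_2$/SiO$_2$ coating. With the estimated substrate noise
included, the factors at 100~Hz are 2.1 and 1.4. The coating itself is
unchanged. These results are predictions and have not been tested by
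experiment.
\end{abstract}

\maketitle

\section{Introduction}

Brownian motion of the mirror coatings limits interferometric
gravitational-wave detectors near 100~Hz. The proposed LIGO A$^\sharp$
upgrade assumes half the coating noise amplitude of Advanced LIGO, a
level that the amorphous coatings developed for it have not yet
reached~\cite{Asharp}. A reduction that does not depend on finding a
new material would therefore be valuable.

The noise can be found by applying a unit force to the mirror face
with the pressure profile of the laser beam,
$p=(2/\pi w^2)e^{-2r^2/w^2}$, and computing the
dissipation~\cite{Levin}. The power spectral density of position noise
at frequency $f$ and temperature $T$ is
\begin{equation}
S_x(f)=2k_BT\chi/(\pi f),
\label{eq:S}
\end{equation}
where $\chi$ is the volume integral of twice the elastic energy
density times the local loss angle. In terms of the effective loss
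angle of Ref.~\cite{Harry07},
$\chi=\phi_{\rm eff}(1-\sigma^2)/(\sqrt{\pi}wY)$, with $Y$ and
$\sigma$ the Young's modulus and Poisson ratio of the substrate. A
thin coating on a half-space contributes~\cite{Harry02,Vajente}
\begin{eqnarray}
\chi_{\rm coat}&=&\frac{1}{\pi w^2}\sum_j d_j\phi_j
\left[\frac{1}{L_j}+\frac{\kappa^2Y_j}{1-\sigma_j^2}\right],
\label{eq:half}\\
\kappa&=&(1+\sigma)(1-2\sigma)/Y.\nonumber
\end{eqnarray}
Here layer $j$ has thickness $d_j$, loss angle $\phi_j$, Young's
modulus $Y_j$, Poisson ratio $\sigma_j$, and bulk and shear moduli
$K_j$ and $\mu_j$, and $L_j=K_j+4\mu_j/3$.

The first term in Eq.~\ref{eq:half} comes from compression of the
coating through its thickness. The second arises because the substrate
surface contracts under the beam and carries the coating with it. This
term is 70\% of the total for TiO$_2$-doped Ta$_2$O$_5$ and 54\% for
TiO$_2$:GeO$_2$. It depends on how the force travels through the
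substrate, so it can be changed without touching the layers that set
the transmission and absorption.

\section{Background}

Harry \textit{et al.}~\cite{Harry07} showed that doping Ta$_2$O$_5$
with TiO$_2$ reduces the loss angle of Ta$_2$O$_5$/SiO$_2$ coatings by
nearly half. With optimized layer thicknesses~\cite{Villar}, this
became the Advanced LIGO coating~\cite{Granata}. Relative to it, noise
amplitudes of 0.81--0.82 have since been measured for ternary
stacks~\cite{Pierro}, 0.76 for TiO$_2$:SiO$_2$~\cite{McGhee}, and 0.75
for TiO$_2$:GeO$_2$~\cite{Fazio}, a material introduced in
Ref.~\cite{Vajente}. A level of 0.70 is expected in LIGO A+. The
lowest measured value we know of for a candidate amorphous coating is
0.60, on small samples~\cite{Asharp}. Crystalline coatings are
quieter~\cite{Cole} but have yet to reach test-mass size. Etalon and
metasurface mirrors~\cite{etalon,Pandey} have also been proposed, and
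require a different optical design.

The role of the substrate has been studied less. Hong \textit{et
al.}~\cite{Hong} separated coating noise into fluctuations of the
layer thicknesses and of the coating-substrate interface, and
Eq.~\ref{eq:half} shows that a stiffer substrate suppresses the
in-plane term. Sapphire and silicon, however, have large thermoelastic
noise at room temperature. Kimble, Lev, and Ye~\cite{Kimble} proposed
cancelling surface motion against strain-induced optical phase, with
the substrate geometry as a design variable. Conical test masses have
been studied as a way to reduce the noise of the substrate
itself~\cite{cone}.

The closest earlier calculation is that of Somiya and
Yamamoto~\cite{SY}, who applied the finite-cylinder solution of
Refs.~\cite{BHV,LT} to the coating. They found a noise amplitude 2.6\%
below the half-space value for an Advanced LIGO mirror, and higher
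noise for thin mirrors. We use the same method with a load added on
the back face. We know of no earlier work that cancels the in-plane
strain by shaping the substrate, or that bounds the noise over all
shapes.

\section{Calculation}

The proposed mirror is a single piece of silica with a narrow groove
cut inward from the barrel. The groove leaves a coated cap, of radius
$a$ and thickness $h$, joined to a heavier rear body by a central neck
of radius $b$. Most of the applied force must pass through the neck to
accelerate the rear body. The outer part of the beam then bends the
cap over the neck, stretching the face and offsetting the usual
contraction.

We take
\begin{equation}
w=6.2~{\rm cm},\quad (a,h,b)=(17,\,8,\,4)~{\rm cm},
\end{equation}
so the beam and face are those of an Advanced LIGO end mirror. The
rear body has radius and thickness 23~cm, and the groove has root
radius $\varrho=3$~mm. For silica, $Y=73.2$~GPa, $\sigma=0.17$, and
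the density is 2202~kg/m$^3$. The total mass is 100~kg, about that
planned for A$^\sharp$, and the cap holds a fraction $\eta=0.16$ of
it.

As in Eq.~\ref{eq:half}, the layers are taken to be thin and isotropic
and the response quasistatic, and penetration of the light into the
coating is neglected. All numbers below are evaluated directly from
the formulas given. No finite element model was used.

\subsection{Mechanical loss}

A thin coating has normal stress $-p$, has no transverse shear stress,
and shares the in-plane strain of the substrate
surface~\cite{Harry02}. We describe that strain by
\[
\theta=\epsilon_{xx}+\epsilon_{yy},\quad
\gamma^2=(\epsilon_{xx}-\epsilon_{yy})^2+4\epsilon_{xy}^2 .
\]
In any one layer, Hooke's law gives
$\epsilon_{zz}=-[p+(K-2\mu/3)\theta]/L$. Twice the energy density is
$K(\theta+\epsilon_{zz})^2$ in bulk and
$(4\mu/3)(\epsilon_{zz}-\theta/2)^2+\mu\gamma^2$ in shear. With
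separate bulk and shear loss angles $\phi_K$ and
$\phi_\mu$~\cite{Hong},
\begin{equation}
\chi_{\rm coat}=\int\left(c_1p^2+2c_2p\theta+c_3\theta^2
+c_4\gamma^2\right)dA,
\label{eq:form}
\end{equation}
where, summing over layers,
\begin{eqnarray}
c_1&=&\textstyle\sum d\,(K\phi_K+4\mu\phi_\mu/3)/L^2,\nonumber\\
c_2&=&\textstyle\sum 2d\,K\mu(\phi_\mu-\phi_K)/L^2,\nonumber\\
c_3&=&\textstyle\sum d\,K\mu(4\mu\phi_K+3K\phi_\mu)/L^2,\nonumber\\
c_4&=&\textstyle\sum d\,\mu\phi_\mu .
\label{eq:c}
\end{eqnarray}
The integral covers the face $r\le a$. The fraction $3\times10^{-7}$
of the beam that lies outside it is neglected.

The substrate enters Eq.~\ref{eq:form} only through the in-plane
displacement of the face. Minimizing over all such displacements
therefore bounds the noise for every substrate. The integrand is a sum
of squares, so $\chi_{\rm coat}$ is a convex function of the
displacement. It is also unchanged by rotations about the beam axis
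and by reflections in planes containing the axis. Averaging over these
operations cannot increase it, and leaves a purely radial displacement
$u(r)$.

For a radial displacement, $\theta=u'+u/r$ and
$\gamma^2=(u'-u/r)^2$. Hence $\theta^2-\gamma^2=2(u^2)'/r$, whose
integral over the face is $4\pi u(a)^2=\pi a^2\bar\theta^2$, with a
bar denoting the mean over the face. Writing
$\tilde\theta=\theta-\bar\theta$ and $\tilde p=p-\bar p$, we obtain
$\int\gamma^2dA=\int\tilde\theta^2dA$ and
\begin{eqnarray}
\chi_{\rm coat}&=&\frac{c_1}{\pi w^2}
+\int\left[2c_2\tilde p\tilde\theta
+(c_3+c_4)\tilde\theta^2\right]dA\nonumber\\
&&+\,\pi a^2\left[2c_2\bar p\bar\theta+c_3\bar\theta^2\right].
\end{eqnarray}
Completing both squares, with $\bar p=1/\pi a^2$, gives
\begin{equation}
\chi_{\rm coat}\ge\frac{1}{\pi w^2}\left[c_1-c_2^2
\left(\frac{1-w^2/a^2}{c_3+c_4}+\frac{w^2/a^2}{c_3}\right)\right].
\label{eq:bound}
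\end{equation}
This holds for any substrate shape, material, or support. For equal
loss angles $c_2=0$, and the bound is the first term of
Eq.~\ref{eq:half}.

\subsection{Surface strain}

Consider a slab of thickness $h$ with pressure $PJ_0(kr)$ on the front
face. On the back face let there be a pressure $QJ_0(kr)$ and an
outward radial traction $GJ_1(kr)$. It is shown in the Appendix that
the front face then has $\theta=-\kappa tJ_0(kr)$, where
\begin{equation}
t=\frac{(A-s)P-BQ+EG}{1-s},\qquad s=\frac{\sigma}{1-\sigma}.
\label{eq:t}
\end{equation}
With $x=kh$, $S=\sinh x$, $C=\cosh x$, and $\Delta=S^2-x^2$,
\begin{equation}
A=\frac{S^2+x^2}{\Delta},\quad B=\frac{2xS}{\Delta},\quad
E=\frac{2(xC-S)}{\Delta}.
\label{eq:ABE}
\end{equation}
A half-space has $t=P$, so that $\theta=-\kappa p$, and
Eq.~\ref{eq:half} follows.

Equation~\ref{eq:t} shows that an ideal support attains the bound when
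$a\to\infty$. The beam has transform $P=e^{-k^2w^2/8}$. Support a slab
of negligible mass with $G=0$ and
\begin{equation}
Q=\frac{A-s-(1-s)t_*}{B}\,P,\qquad t_*=\frac{c_2}{\kappa(c_3+c_4)}.
\end{equation}
Then $Q\to1$ as $k\to0$, so the forces balance, and $Q$ decays faster
than any exponential, so the support pressure is smooth. The face
strain is $\theta=-c_2p/(c_3+c_4)$, which gives equality in
Eq.~\ref{eq:bound}.

The neck is a practical approximation to this support. To third order
in $b/h$ it applies the pressure and radial traction
\begin{equation}
q=\frac{1-\eta}{2\pi b\sqrt{b^2-r^2}},\quad
g=\frac{3Dr}{4\pi b^3\sqrt{b^2-r^2}}
\label{eq:neck}
\end{equation}
for $r<b$, where $D=\int gr\,dA=-0.33$~cm is calculated in the
Appendix. The remaining fraction $\eta$ of the force is balanced by
the inertia of the cap.

Let $\zeta_m$ be the positive zeros of $J_1$, $k_m=\zeta_m/a$, and
$W_m=1/J_0^2(\zeta_m)$. The Fourier-Bessel coefficients of the three
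loads are
\begin{eqnarray}
P_m&=&\textstyle\int pJ_0(k_mr)\,dA=e^{-k_m^2w^2/8},\nonumber\\
Q_m&=&\textstyle\int qJ_0(k_mr)\,dA=(1-\eta)j_0(k_mb),\nonumber\\
G_m&=&\textstyle\int gJ_1(k_mr)\,dA=3Dj_1(k_mb)/2b,
\end{eqnarray}
where $j_n$ are spherical Bessel functions. The face strain is
\begin{equation}
\theta=-\frac{\kappa}{\pi a^2}
\Big[t_0+\sum_{m\ge1}W_mt_mJ_0(k_mr)\Big].
\end{equation}
The $t_m$ follow from Eq.~\ref{eq:t} and are listed in
Table~\ref{table:modes}. The uniform term is fixed by the free barrel,
as shown in the Appendix:
\begin{eqnarray}
t_0&=&-\frac{2}{(1+\sigma)(1-s)}
\left[s+\frac{3\Lambda}{2h^2}-\frac{D}{h}\right],\label{eq:t0}\\
\Lambda&=&\frac{w^2}{2}-\int qr^2dA-\frac{\eta a^2}{2}.\nonumber
\end{eqnarray}
Here $\int qr^2dA=2(1-\eta)b^2/3$, so $\Lambda=-12.86$~cm$^2$ and
$t_0=0.119$.

\begin{table*}
\caption{Terms in the face strain of the necked mirror. A half-space
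would have $t_m=P_m$. Terms with $m\ge6$ change $X$, $R$, and $R'$ by
less than $10^{-4}$.}
\label{table:modes}
\begin{tabular}{crrrrrrrrr}
\hline
$m$ & $k_m$ (cm$^{-1}$) & $W_m$ & $P_m$ & $Q_m$ & $G_m$ & $A$ & $B$ &
$E$ & $t_m$\\
\hline
1 & 0.22540 & 6.165 & 0.7834 & 0.7307 & $-0.0341$ & 2.1903 & 1.9487 &
0.9768 & 0.123\\
2 & 0.41268 & 11.10 & 0.4412 & 0.5072 & $-0.0511$ & 1.1261 & 0.5177 &
0.3623 & 0.158\\
3 & 0.59844 & 16.04 & 0.1789 & 0.2386 & $-0.0524$ & 1.0128 & 0.1606 &
0.1271 & 0.125\\
4 & 0.78375 & 20.97 & 0.0523 & 0.0018 & $-0.0394$ & 1.0011 & 0.0475 &
0.0399 & 0.050\\
5 & 0.96886 & 25.91 & 0.0110 & $-0.1452$ & $-0.0181$ & 1.0001 & 0.0133 &
0.0116 & 0.013\\
\hline
\end{tabular}
\end{table*}

By orthogonality, Eq.~\ref{eq:form} becomes
\begin{equation}
\pi w^2\chi_{\rm coat}=c_1-2c_2\kappa X+\kappa^2(c_3R+c_4R'),
\label{eq:main}
\end{equation}
where three numbers carry all the dependence on shape:
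\begin{eqnarray}
X&=&\textstyle(w/a)^2\left(t_0+\sum W_mP_mt_m\right),\nonumber\\
R'&=&\textstyle(w/a)^2\sum W_mt_m^2,\nonumber\\
R&=&R'+(w/a)^2t_0^2 .
\end{eqnarray}
They are shown in Table~\ref{table:shape}. The groove reduces $R$ and
$R'$ by a factor of ten.

Two checks are available. First, Parseval's relation
$1+\sum W_mP_m^2=a^2/w^2$ gives 7.518 on both sides. Second, setting
$\eta=1$, $D=0$, and $h=20$~cm describes a plain Advanced LIGO mirror.
For its coating, Eq.~\ref{eq:main} gives an amplitude 2.7\% below the
half-space value, compared with 2.6\% for a similar coating in
Ref.~\cite{SY}. We use this plain mirror as the baseline. Mass alone
does not give the reduction, since a large plain cylinder approaches
the half-space.

\begin{table}
\caption{Shape factors in Eq.~\ref{eq:main}. The last three rows test
the sensitivity to the traction in the neck.}
\label{table:shape}
\begin{tabular}{lccc}
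\hline
Substrate & $X$ & $R$ & $R'$\\
\hline
Half-space & 1 & 1 & 1\\
Plain cylinder & 0.955 & 0.936 & 0.893\\
Necked & 0.253 & 0.092 & 0.090\\
\hline
Necked, $D=0$ & 0.311 & 0.123 & 0.117\\
Necked, $D$ doubled & 0.196 & 0.068 & 0.068\\
Necked, all force at $r=b$, $D=0$ & 0.508 & 0.294 & 0.269\\
\hline
\end{tabular}
\end{table}

The result does not depend delicately on Eq.~\ref{eq:neck}. The terms
omitted there are of relative order $(b/h)^2=1/4$ compared with the
$D$ term. Deleting or doubling the whole $D$ term changes $R$ by only
about 0.03.

The form of the pressure can also be left open. For $D=0$ and any
nonnegative axisymmetric pressure in the neck, $Q_m/(1-\eta)$ lies
between the extremes of $J_0$ on $[0,k_mb]$, and $\int qr^2dA$ lies
between 0 and $(1-\eta)b^2$. This confines $t_0,\dots,t_3$ to
$[-0.24,0.43]$, $[-0.10,0.30]$, $[-0.04,0.28]$, and $[0.01,0.18]$, and
gives $|t_4|<0.07$ and $|t_5|<0.02$. The worst case, to the accuracy
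shown, is a load concentrated on the rim of the neck, and even then
$R<0.30$.

\subsection{Thermal noise}

Table~\ref{table:mat} gives the contribution of each coating material.
Both the bulk and shear terms fall for the two high-index materials,
so their noise is reduced whatever the ratio of the two loss angles.
For SiO$_2$, which is described well by a single loss
angle~\cite{Vajente}, the sum falls by a third.

\begin{table}
\caption{Coefficients of $d\phi_K$ and $d\phi_\mu$ in
$\pi w^2\chi_{\rm coat}$, in $10^{-12}$~Pa$^{-1}$. For equal loss
angles their sum cannot be less than $1/L$. Elastic constants are from
Refs.~\cite{Granata,Vajente}, with $Y_j$ in GPa.}
\label{table:mat}
\begin{tabular}{lccccccc}
\hline
 & & & \multicolumn{2}{c}{Plain} & \multicolumn{2}{c}{Necked} & \\
Material & $Y_j$ & $\sigma_j$ & bulk & shear & bulk & shear & $1/L$\\
\hline
TiO$_2$:Ta$_2$O$_5$ & 120 & 0.29 & 14.54 & 5.24 & 6.11 & 1.59 & 6.36\\
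TiO$_2$:GeO$_2$ & 91.5 & 0.25 & 15.35 & 3.75 & 7.32 & 2.78 & 9.11\\
SiO$_2$ & 70 & 0.19 & 16.22 & 4.21 & 8.60 & 5.15 & 13.01\\
\hline
\end{tabular}
\end{table}

Three end-mirror coatings were evaluated, with equal bulk and shear
loss angles. Coating 1 is the Advanced LIGO coating. It has
2.109~$\mu$m of TiO$_2$:Ta$_2$O$_5$ with $\phi=3.9\times10^{-4}$, and
3.766~$\mu$m of SiO$_2$ with
$\phi=2.3\times10^{-5}$~\cite{Granata,Amato}.

Coating 2 is the design of Ref.~\cite{Vajente}. It has 3.198~$\mu$m of
TiO$_2$:GeO$_2$ and 5.749~$\mu$m of SiO$_2$, with the measured loss
angles $0.96\times10^{-4}$ and $2.6\times10^{-5}$. On a plain mirror
its amplitude is 0.70 of that of coating 1, the level expected for A+.

Coating 3 is a model of the best measured coating. It is coating 2
with the TiO$_2$:GeO$_2$ loss angle lowered to $0.56\times10^{-4}$,
which reproduces the amplitude ratio of 0.60~\cite{Asharp}.
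Attributing part of that improvement to the SiO$_2$ would increase the
predicted benefit of the groove.

The neck concentrates stress and so raises the noise of the substrate.
Estimates based on the measured losses of Suprasil 312~\cite{Penn} are
given in the Appendix. At 100~Hz, bulk, surface, and thermoelastic
losses contribute, in that order,
\begin{equation}
\chi_{\rm sub}\approx(0.55+0.28+0.07)\times10^{-19}~{\rm m/N},
\label{eq:sub}
\end{equation}
compared with $0.22\times10^{-19}$~m/N for the plain mirror. The
results are shown in Table~\ref{table:results}. Deleting or doubling
$D$ changes $\chi_{\rm coat}$ by at most 5\%.

\begin{table}
\caption{Predicted noise of one end mirror at 100~Hz and 290~K. The
bound is Eq.~\ref{eq:bound}. The amplitudes include the substrate.}
\label{table:results}
\begin{tabular}{cccccc}
\hline
 & \multicolumn{3}{c}{$\chi_{\rm coat}$ ($10^{-19}$ m/N)} &
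\multicolumn{2}{c}{$\sqrt{S_x}$ ($10^{-21}$ m/$\sqrt{\rm Hz}$)}\\
Coating & Plain & Necked & Bound & Plain & Necked\\
\hline
1 & 14.94 & 6.23 & 5.26 & 6.2 & 4.3\\
2 & 7.38 & 4.27 & 3.93 & 4.4 & 3.6\\
3 & 5.36 & 3.20 & 2.96 & 3.8 & 3.2\\
\hline
\end{tabular}
\end{table}

Coating 3 is the hardest case, because it leaves the least noise to
remove. In units of $10^{-19}$~m/N, the groove lowers its total $\chi$
from 5.6 to 4.1. If all the TiO$_2$:GeO$_2$ loss were in shear, with
the same noise on a plain mirror, the total would be 4.7. With equal
loss angles and the whole neck force at the rim it would be 4.6. In
the nominal case, the surface loss of the groove would have to be six
times the value measured for flame-polished silica to erase the gain.

\subsection{Optical and mechanical requirements}

The layers, the coated aperture, and the beam are unchanged, so the
groove does not alter the absorption, transmission, or clipping loss.
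The groove does obstruct a transmitted beam. The design therefore
applies to end mirrors and not to input mirrors.

The neck introduces three kinds of low-frequency mode. Its axial,
rocking, and torsional stiffnesses are approximately
$Yb/(1-\sigma^2)$, $2Yb^3/[3(1-\sigma^2)]$, and $4Yb^3/[3(1+\sigma)]$,
the values for two half-spaces joined over a circle. Treating the cap
and rear body as rigid places the axial mode near 2~kHz and the others
near 0.8~kHz. Only the axial mode couples to a centered beam, so
corrections to the quasistatic result at 100~Hz are of order
$(0.1/2)^2$. By symmetry, a small beam offset changes the noise only
at second order.

Gravity tilts the cap by about 2~$\mu$rad. The accompanying figure
error has not been calculated, nor have the effects on thermal
compensation, thermo-optic noise, and parametric instability.

\section{Conclusion}

The in-plane term of Eq.~\ref{eq:half} can be almost entirely removed
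by the shape of a silica substrate. Table~\ref{table:results} shows
that the TiO$_2$-doped Ta$_2$O$_5$ coating on a necked substrate would
be about as quiet as the A+ coating on a plain one. For the best
measured amorphous coating, the predicted end-mirror noise falls from
$3.8$ to $3.2\times10^{-21}$~m/$\sqrt{\rm Hz}$, which is 0.52 of the
Advanced LIGO value with substrate noise included. By
Eq.~\ref{eq:bound}, no other substrate could lower the noise power of
coating 3 by more than a further 8\%.

End mirrors supply about two thirds of the coating noise power in
Advanced LIGO. With the input mirrors unchanged, the mirror noise
power of a whole detector would fall by about 35\% with coating 1 and
18\% with coating 3. The method needs a cap that is light compared
with the rest of the mirror, and it does not reach the noise level of
crystalline coatings. A finite element study of the suspended optic
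and a loss measurement on a polished groove are needed before such a
mirror could be used in a detector.

\section*{Appendix: Elastic solution and substrate losses}

\textit{Slab.} Let $z$ be the depth below the face and $\xi=kz$. In
plane strain~\cite{TG} the stresses are $\tau_{xx}=F''\cos kx_1$,
$\tau_{zz}=-F\cos kx_1$, and $\tau_{xz}=F'\sin kx_1$, where $x_1$ is
the lateral coordinate and $(d^2/d\xi^2-1)^2F=0$. The solution with
$F(0)=P$ and $F'(0)=0$ is
\[
F=P\cosh\xi+U\xi\sinh\xi+V(\xi\cosh\xi-\sinh\xi).
\]
The back-face conditions $F(x)=Q$ and $F'(x)=G$ read
\begin{eqnarray*}
xS\,U+(xC-S)V&=&Q-PC,\\
(S+xC)U+xS\,V&=&G-PS.
\end{eqnarray*}
The determinant is $\Delta$, and $U=[xSQ-S^2P-(xC-S)G]/\Delta$.
Therefore
\[
F''(0)=P+2U=-AP+BQ-EG.
\]
The in-plane strain has amplitude $(1-\sigma^2)(F''+sF)/Y$, and
$\kappa=(1-\sigma^2)(1-s)/Y$. Averaging over the direction of the wave
vector replaces the cosine and sine by $J_0$ and $J_1$, and gives
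Eq.~\ref{eq:t}.

\textit{Barrel.} The mean pressures and the inertia of the cap are
carried by a field with no radial displacement,
$\tau_{zz}=-(1-\eta z/h)/\pi a^2$, and $\tau_{rr}=s\tau_{zz}$. Neither
this field nor the Bessel terms put shear stress on the barrel. Term
$m$ leaves a radial stress $F''/[\pi a^2J_0(\zeta_m)]$ there. Since
\[
\int_0^xF''d\xi=G,\qquad\int_0^x\xi F''d\xi=xG+P-Q,
\]
the linear function with the same force and moment as $F''$ equals
$-2G/x-6(P-Q)/x^2$ at the front and $4G/x+6(P-Q)/x^2$ at the back. The
expansion
\[
\sum_m\frac{J_0(k_mr)}{k_m^2J_0(\zeta_m)}=\frac{r^2}{4}-\frac{a^2}{8}
\]
and its derivative give
\[
\sum_m\frac{P_m-Q_m}{k_m^2J_0(\zeta_m)}=\frac{\Lambda}{4},\quad
\sum_m\frac{G_m}{k_mJ_0(\zeta_m)}=-\frac{D}{2}.
\]
We cancel the total force and moment by adding equal radial and hoop
stresses $\tau_c(z)$, linear in $z$. This is an exact elastic
solution, with
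\begin{eqnarray*}
\pi a^2\tau_c(0)&=&s+3\Lambda/2h^2-D/h,\\
\pi a^2\tau_c(h)&=&s(1-\eta)-3\Lambda/2h^2+2D/h.
\end{eqnarray*}
Its strain $\theta=2(1-\sigma)\tau_c/Y$ gives Eq.~\ref{eq:t0}.

The stress left on the barrel has no net force or moment. It is
neglected by Saint-Venant's principle, as in Refs.~\cite{SY,BHV,LT}.
At the edge of the coated face it is
\[
-\frac{1-s}{\pi a^2}\Big[\frac{1+\sigma}{2}t_0
+\sum_m\frac{t_m}{J_0(\zeta_m)}\Big]\approx\frac{0.03}{\pi a^2},
\]
where $t_6=0.0025$ has been included. This is 0.2\% of the peak beam
pressure.

\textit{Neck.} We neglect the width of the groove and expand in $b/h$.
At lowest order the cap and rear body are identical half-spaces joined
over $r<b$. The pressure $q$ of Eq.~\ref{eq:neck} is that of a flat
punch~\cite{Johnson}. It gives each side a uniform normal displacement
over the neck, and both sides the same radial displacement, so the two
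sides fit together.

The finite size of each part adds a field that is smooth across the
neck. Its leading effect is an in-plane dilation
$\theta_{\rm reg}=\theta+\kappa q$ that differs between the two sides.
We evaluate it with $G=0$ and average it over the neck with weight
$\sqrt{b^2-r^2}$. This is the average on which $g$ does work, and it
replaces $J_0(k_mr)$ by $v_m=3j_1(k_mb)/k_mb$. Exchanging $P$ and $Q$
in Eq.~\ref{eq:t} gives, for the back of the cap,
\begin{eqnarray*}
\pi a^2Y\theta_{\rm reg}&=&(1-\sigma^2)\sum_mW_mv_m[BP_m-(A-1)Q_m]\\
&&+\,Y\kappa(1-\eta)+2(1-\sigma)\pi a^2\tau_c(h)\\
&=&5.185+0.649+0.786=6.62 .
\end{eqnarray*}
The same expression applies to the rear body, using its own radius
$a_r$ and thickness $h_r$, with $P_m=0$ and
\[
\pi a_r^2\tau_c=(1-\eta)\left[s+(b^2-3a_r^2/4)/h_r^2\right].
\]
It gives $-0.255+0.649-0.718=-0.32$. The cap's dilation thus exceeds
that of the rear body by $\delta\theta$, where
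$Y\delta\theta=7.49\times10^{-3}$~cm$^{-2}$.

On a half-space the traction $g$ produces the dilation
\[
\frac{1-\sigma^2}{\pi Y}\int_0^\infty\frac{3Dj_1(kb)}{2b}
J_0(kr)\,k\,dk=\frac{3(1-\sigma^2)D}{4Yb^3}
\]
for $r<b$. It acts with opposite signs on the two sides, and the
normal displacements it causes are compatible. The mismatch is removed
when
\begin{equation}
D=-\frac{2b^3Y\delta\theta}{3(1-\sigma^2)}=-0.329~{\rm cm}.
\end{equation}
Thus $D/h$ is of order $(b/h)^3$. The next mismatch, in curvature,
enters at order $(b/h)^5$ and is omitted.

\textit{Bulk loss.} The loss angle of Suprasil 312 is
$7.6\times10^{-12}(f/{\rm Hz})^{0.77}$~\cite{Penn}, or
$2.6\times10^{-10}$ at 100~Hz. It multiplies the compliance, which is
twice the stored energy. We set $D=0$, which by the principle of
minimum complementary energy overestimates the compliance. The work
done on the slab solution gives, for the cap,
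\begin{eqnarray*}
&&\frac{2(1-\sigma^2)}{\pi a^2Y}\sum_m\frac{W_m}{k_m\Delta}
\Big[(P_m^2+Q_m^2)(SC+x)\\
&&\qquad\qquad-\,2P_mQ_m(S+xC)\Big]\\
&&+\,\frac{h(1-\eta+\eta^2/3)}{\pi a^2L}
+\frac{2(1-\sigma)}{Y}\int\tau_c^2\,dV,
\end{eqnarray*}
where $L$ now refers to the substrate. The slowly converging part is
the known constriction sum~\cite{Gibson},
\[
\sum_m\frac{W_mj_0^2(k_mb)}{\pi a^2k_m}\approx
\frac{1-1.409\,b/a+0.296\,(b/a)^3}{4b}.
\]
In units of $Y^{-1}$cm$^{-1}$, the cap gives $0.063+0.007+0.001$, and
the corresponding terms for the rear body are $0.066+0.003+0.002$. A
neck 6~mm long adds about 0.01. The total is $2.1\times10^{-10}$~m/N.
The plain cylinder gives $0.80\times10^{-10}$~m/N.

\textit{Surface loss.} This equals $\alpha_s$ times the surface
integral of twice the energy density. The fit in Ref.~\cite{Penn}
implies $\alpha_s\approx3.3$~pm for flame-polished Suprasil 312.
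Abrasively polished surfaces are much lossier.

We model the groove root as a parabolic notch~\cite{Creager} with
stress intensity $K_I=(1-\eta)/(2b\sqrt{\pi b})$. At polar angle
$\psi$ about the focus, the tangential stress has magnitude
$2K_I\cos^2(\psi/2)/\sqrt{\pi\varrho}$, and the element of arc length
is $\varrho\,d\psi/[2\cos^3(\psi/2)]$. The integral over the root is
then $4(1-\sigma^2)(1-\eta)^2/(\pi Yb^2)$, independent of $\varrho$.
The two flat walls carry a pure shear strain of about
$\kappa(1-\eta)/2\pi r^2$ and add $0.11/Yb^2$. The surface
contribution to $\chi$ is therefore about $\alpha_s/Yb^2$. No surface
loss is charged to the plain mirror.

\textit{Thermoelastic loss.} In the adiabatic limit~\cite{LT} this
contributes
\[
\frac{\kappa_{\rm th}T\alpha^2}{2\pi fC_V^2}
\int|\nabla\,{\rm tr}\,\tau|^2dV .
\]
We use conductivity $\kappa_{\rm th}=1.38$~W/(m\,K), expansion
coefficient $\alpha=5\times10^{-7}$/K, and heat capacity
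$C_V=1.64\times10^6$~J/(m$^3$K). At distance $\ell$ from the focus of
the notch the integrand is $(1+\sigma)^2K_I^2/2\pi\ell^3$. Its
integral is
$(1+\sigma)^2(1-\eta)^2/2b^2\varrho=1.0\times10^5$~m$^{-3}$. The
region under the beam adds about the half-space value,
$4(1+\sigma)^2/\sqrt{\pi}w^3=1.3\times10^4$~m$^{-3}$, for either
mirror. These three estimates give Eq.~\ref{eq:sub}.

\end{document}
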